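\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\qed}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\begin{center}
{\bf\LARGE Edge-Disjoint Hamiltonian Cycles\\[2mm] in the Square of a Block}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By Fleischner's Theorem, the square of a $2$-connected graph is hamiltonian. We prove that the square of a $k$-connected graph contains $(\frac12-o(1))k$ edge-disjoint hamiltonian cycles. More generally, if the graph has minimum degree $\delta$, then its square contains $(\frac12-o(1))\delta$ such cycles as soon as $k^2/\delta\to\infty$, and at least $c\min\{\delta,k^2\}$ of them for every $k\geq2$, where $c>0$ is an absolute constant. None of these bounds depends on the order of the graph. Both the factor $\frac12$ and the order of magnitude $\min\{\delta,k^2\}$ are optimal.
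\end{abstract}

\section{Introduction}

Fleischner \cite{fle} proved that the square of a block (a $2$-connected graph) is hamiltonian, and it was soon shown to be hamiltonian connected \cite{chjkn}. Much of the later work asks how far a single hamiltonian cycle or path in $G^2$ can be prescribed. Fleischner and Chia \cite{fc}, building on \cite{cef}, showed that one may prescribe the ends of a hamiltonian path and two more vertices at which it has to use edges of $G$, and that one cannot ask for a fifth vertex. Ekstein and Fleischner \cite{ef} went on to describe the block-cutvertex structures which force a hamiltonian square.

Here we ask for the number of edge-disjoint hamiltonian cycles in $G^2$. Chv\'atal \cite{chv} observed that the square of a $k$-connected graph is $k$-tough. By \cite{ejks} and Petersen's theorem it therefore has $\lfloor k/2\rfloor$ edge-disjoint $2$-factors. We show that it has almost as many edge-disjoint hamiltonian cycles. In fact the relevant parameter is the minimum degree $\delta$: connectivity a large multiple of $\sqrt\delta$ already yields almost $\delta/2$ cycles (Theorem~\ref{main} and Corollary~\ref{mindeg}). Connectivity of this order is also necessary, because there are $k$-connected graphs of arbitrarily large minimum degree whose squares have fewer than $2k^2$ edge-disjoint hamiltonian cycles.

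We are not aware of earlier bounds of this kind for squares. For complete graphs the answer is Walecki's classical decomposition, and Nebesk\'y and Wisztov\'a \cite{nw} found two edge-disjoint hamiltonian cycles in the fifth power of a connected graph. A proof of Chv\'atal's conjecture that sufficiently tough graphs are hamiltonian has recently been announced \cite{tough}; we do not use it.

Three ideas in our proof come from earlier work. We turn an eulerian trail through cliques into a hamiltonian cycle, as Harary and Nash-Williams \cite{hn} did for line graphs, and we obtain the trail from two spanning trees, following Jaeger \cite{jae}. We divide the cycles into groups, each with its own set of reserved vertices, as Ferber, Kronenberg and Long \cite{fkl} did for random digraphs. Finally, we choose the connections by a topological version of Hall's theorem; Kabela and Kaiser \cite{kk} used such a theorem to find a hamiltonian cycle in tough chordal graphs.

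Graphs are finite and simple. The {\em square} $G^2$ has vertex set $V(G)$, two vertices being adjacent if their distance in $G$ is $1$ or $2$. Thus every closed neighborhood of $G$ is a clique of $G^2$. We write $\ham(H)$ for the largest number of edge-disjoint hamiltonian cycles in $H$. A {\em $\{d,d+1\}$-factor} is a spanning subgraph in which every degree is $d$ or $d+1$. A {\em linear forest} is a disjoint union of paths. Quoted theorems carry letters.

\begin{theorem}[\cite{fle}]\label{thF}
If $G$ is $2$-connected, then $G^2$ is hamiltonian.
\end{theorem}

\begin{theorem}[\cite{alon}]\label{thA}
The edges of a graph of maximum degree at most $\Delta$ can be partitioned into $(\frac12+o(1))\Delta$ linear forests, where $o(1)\to0$ as $\Delta\to\infty$.
\end{theorem}

\begin{theorem}[Local Lemma, see \cite{as}]\label{thL}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $N$ of the others. If $ep(N+1)\leq1$, then with positive probability none of them occurs.
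\end{theorem}

\begin{theorem}[\cite{ab,ah}]\label{thAB}
Let $\mathcal M$ be a matroid on a finite set $E$ with rank function $\rho$. Suppose every element of $E$ uses a nonempty set of at most $s$ objects, called resources. Call a subset of $E$ {\em compatible} if no two of its elements use a common resource. If every $X\subseteq E$ has a compatible subset of size at least $s(\rho(E)-\rho(E-X))$, then $\mathcal M$ has a compatible base.
\end{theorem}

Theorem~\ref{thAB} combines two results. Let $\eta(X)$ be the topological connectivity, plus two, of the complex of compatible subsets of $X$. Aharoni and Berger \cite{ab} showed that a compatible base exists if $\eta(X)\geq\rho(E)-\rho(E-X)$ for all $X$. By the argument of Aharoni and Haxell \cite{ah} (see also \cite{ab}), a compatible subset of $X$ of size $\nu$ gives $\eta(X)\geq\nu/s$. We need the following form.

\begin{deduce}\label{select}
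Let $\mathcal M$ and the resources be as in Theorem~\ref{thAB}. Suppose that for every set $D$ of resources, the elements using no resource in $D$ form a set of rank at least $\rho(E)-|D|/s^2$. Then $\mathcal M$ has a compatible base.
\end{deduce}

Indeed, take a maximal compatible subset of $X$, say of size $\nu$, and let $D$ be the set of resources it uses. Every element of $X$ uses a resource in $D$, whence $\rho(E)-\rho(E-X)\leq|D|/s^2\leq\nu/s$.

\vspace{2mm}
We also use the theorems of Menger and Tur\'an and Hoeffding's inequality. Section~2 contains four lemmas, the main theorem is proved in Section~3, and the extremal examples are given in Section~4.

\section{Cuts, cliques and frames}

\begin{support}\label{factor}
If $\delta(G)\geq d\geq1$, then $G^2$ has a $\{d,d+1\}$-factor.
\end{support}

\pf Start with an edge-minimal spanning subgraph of $G$ of minimum degree at least $d$. Its vertices of degree greater than $d$ form an independent set $X$. Suppose $x\in X$ has degree at least $d+2$, and let $u$ be a neighbor of $x$. Since $u$ has degree $d$, some other neighbor $v$ of $x$ is not adjacent to $u$. Replace $xu$ and $xv$ with $uv\in E(G^2)$. This lowers the degree of $x$ by two, changes no other degree, and creates no edge at a vertex of $X$. Hence we can repeat the step until all degrees are $d$ or $d+1$. \qed

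The next lemma is the only place where connectivity enters the proof.

\begin{support}\label{cuts}
Let $G$ be $k$-connected and let $t$ be an integer with $1\leq t\leq k/4$. Let $S\subseteq V(G)$, partition $V(G)-S$ into classes, and let $F$ be the set of edges of $G^2$ joining different classes. If the number $c$ of classes with at least $k$ vertices is at least two, then
$$c\leq\frac{4|F|}{kt}+\frac{4t|S|}{k}.$$
\end{support}

\pf For a class $X$, let $e(X)$ be the number of edges of $F$ with an end in $X$. At most $4|F|/(kt)$ classes have $e(X)\geq kt/2$. Call a vertex outside $S$ {\em light} if it is incident to fewer than $t$ edges of $F$.

Let $X$ be a class with $|X|\geq k$ and $e(X)<kt/2$. We claim that at least $k/4$ vertices of $S$ are adjacent in $G$ to light vertices of $X$. Suppose not. As $c\geq2$, both $X$ and $V(G)-X$ have at least $k$ vertices, so by Menger's theorem $G$ has $k$ disjoint edges $pq$ with $p\in X$ and $q\notin X$. Fewer than $k/2$ vertices of $X$ fail to be light. Hence more than $k/4$ of these edges have $p$ light and $q\notin S$. For such an edge, $p$ has at least $k-t-k/4\geq k/2$ neighbors in $X$, and each of them is joined to $q$ by an edge of $F$. The vertices $q$ being distinct, we get $e(X)\geq k^2/8\geq kt/2$, a contradiction.

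If $z\in S$ is adjacent in $G$ to a light vertex, then $N_G(z)$, being a clique of $G^2$, meets at most $t$ classes. By the claim there are thus at most $4t|S|/k$ classes $X$ as above. \qed

The neighborhoods of $G$ may overlap very unevenly. We replace them with a family of cliques in which no vertex is overused.

\begin{support}\label{cliques}
Let $m\geq1$ be an integer and $\delta(G)\geq2m$. There are an indexed family $\B$ of cliques of $G^2$ and nonempty subfamilies $\B(v)$, $v\in V(G)$, with the following properties.

(i) Every $B\in\B$ has at most $4m$ vertices and belongs to $\B(v)$ for at most $4m$ vertices $v$. Every vertex lies in at most $4m$ members of $\B$.

(ii) If $B\in\B(v)$, then $|B|\geq m$ and $B\cup\{v\}$ is a clique of $G^2$.

(iii) Call $U\subseteq V(G)$ {\em $u$-sparse} if $|U\cap B|\leq u$ for all $B\in\B$. For $T\subseteq V(G)$, let $\mu(v,T)$ be the average of $|B\cap T|$ over $B\in\B(v)$. If $U$ is $u$-sparse, then
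$$\sum_{v\in U}\mu(v,T)\leq5u|T|.$$
\end{support}

\pf Take an edge-minimal spanning subgraph of $G$ of minimum degree at least $2m$. Its vertices of degree greater than $2m$ are pairwise nonadjacent. Split each such vertex $x$ into one or more copies which share its edges, every copy receiving at least $2m$ and fewer than $4m$ edges. Identify one copy with $x$ and call the others {\em dummies}. Let $G^*$ be the resulting graph, and let $\B$ consist of the sets
$$B_p=N_{G^*}(p)\cap V(G),\qquad p\in V(G^*).$$
No two dummies are adjacent, so $|B_p|\geq2m$ if $p$ is a dummy.

If $|B_v|\geq m$, put $\B(v)=\{B_v\}$. Otherwise $v$ is adjacent to more than $m$ dummies $p$, and we let $\B(v)$ consist of the corresponding sets $B_p$. Then (i) and (ii) hold.

It suffices to prove (iii) for $T=\{w\}$. A vertex $v$ of the first kind contributes $1$ if $v\in B_w$, and $0$ otherwise; this gives at most $u$ in total. The vertices of the second kind contribute at most $|U\cap B_p|/m$ for each of the fewer than $4m$ dummies $p$ adjacent to $w$, that is, at most $4u$ in total. \qed

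From now on let $L=10^7$ and $0<\varepsilon\leq1/(10L)$. For a positive integer $d$ put
$$\lambda=\lceil8L^2/\varepsilon^3\rceil,\qquad g=\lambda^3,\qquad m=\lfloor\varepsilon d/2\rfloor,\qquad\theta=m/\lambda^2,\qquad\sigma=\varepsilon\theta .$$
Thus $m$, $\theta$ and $\sigma$ grow linearly with $d$. Asymptotic notation refers to $d\to\infty$ with $\varepsilon$ fixed, and is uniform in $G$.

\begin{define}
A {\em frame} is a spanning subgraph of $G^2$ in which every component is either a complete graph on $L$ vertices, called a {\em junction}, or a path, possibly trivial. Accordingly we speak of {\em junction vertices} and {\em path vertices}. An {\em end} is a path vertex of degree less than two. Given a collection of edge-disjoint frames, an edge of $G^2$ is {\em spare} if it lies in none of them.
\end{define}

\begin{support}\label{frames}
Let $d$ be sufficiently large, let $\delta(G)\geq\varepsilon d$, and suppose $G^2$ has a $\{d,d+1\}$-factor $R$. Let $\B$ and $\B(v)$ be as in Lemma~\ref{cliques}. Then there are edge-disjoint frames $\Phi_1,\dots,\Phi_r$ with $(\frac12-\varepsilon)d\leq r\leq d$, divided into $g$ groups of at most $\theta/L$ frames each, as well as sets $W_1,\dots,W_g\subseteq V(G)$ and pairwise disjoint sets $\Gamma_1,\dots,\Gamma_g\subseteq E(G^2)$, such that the following hold. Here $j(i)$ denotes the group of $\Phi_i$.

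(i) $W_{j(i)}$ is $5\theta$-sparse and contains all junction vertices of $\Phi_i$.

(ii) The set of ends of $\Phi_i$ is $(\sigma/L)$-sparse.

(iii) For every vertex $x$ there are at most $\sigma/L$ indices $i$ such that $x$ is an end of $\Phi_i$ and $x\notin W_{j(i)}$.

(iv) For every $i$, every vertex $x$ and every $B\in\B(x)$, at least $\sigma/2$ spare edges join $x$ to junction vertices of $\Phi_i$ in $B$. If $x\in W_{j(i)}$, then $\Gamma_{j(i)}$ contains at least $\theta/2$ such edges.
\end{support}

\pf We first divide the edges at random, and then construct the paths and the junctions.

\vspace{2mm}
(1) {\em The random division.} Give every vertex $v$ a uniformly random $\lambda$-subset $I(v)$ of $\{1,\dots,g\}$. Give every edge of $G^2$ a label, which is $0$ with probability $\varepsilon$ and is $j$ with probability $(1-\varepsilon)/g$ for each $j=1,\dots,g$. All choices are independent. Edges with label $0$ are called {\em reserved}. Put $W_j=\{v: j\in I(v)\}$. Let $\Gamma_j$ consist of the edges $uv$ of $G^2$ which are not reserved and satisfy $I(u)\cap I(v)=\{j\}$. Let $R_j$ be the graph on $V(G)-W_j$ formed by the edges $uv$ of $R-W_j$ which have label $j$ and satisfy $I(u)\cap I(v)=\emptyset$. The set of reserved edges, the sets $\Gamma_j$ and the sets $E(R_j)$ are pairwise disjoint.

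Given $I(v)$ with $j\notin I(v)$, the edges of $R$ at $v$ lie in $R_j$ independently, with a common probability $p$ which depends only on $\varepsilon$. It satisfies
$$\frac1g\geq p\geq\frac{1-\varepsilon}{g}\Bigl(1-\frac{\lambda(\lambda+1)}{g}\Bigr)\geq\frac{(1-\varepsilon)^2}{g}.$$
We require the following for all $j\neq j'$, all $B\in\B$ and all vertices $v$.

\begin{itemize}
\item[(a)] $|B\cap W_j|$ is within $d^{2/3}$ of $|B|/\lambda^2$.
\item[(b)] $|B\cap W_j\cap W_{j'}|\leq5\theta/\lambda^2$.
\item[(c)] If $B\in\B(v)$, then the number of reserved edges from $v$ to $B\cap W_j$ is within $d^{2/3}$ of $\varepsilon|B|/\lambda^2$.
\item[(d)] For every $U\subseteq B$, the number of reserved edges inside $U$ is within $d^{7/4}$ of $\varepsilon\binom{|U|}2$.
\item[(e)] If $v\notin W_j$, then the degree of $v$ in $R_j$ is within $d^{2/3}$ of $pd$.
\end{itemize}

By Hoeffding's inequality each requirement fails with probability $\exp(-\Omega(d^{1/3}))$. For (b), note that the expectation is at most $4\theta/\lambda^2$. For (d), each of the at most $2^{4m}$ sets $U$ fails with probability $\exp(-\Omega(d^{3/2}))$. Each requirement depends on $O(d^2)$ of the random choices, and by Lemma~\ref{cliques}{\it(i)} each choice affects $O(d^2)$ requirements. By Theorem~\ref{thL} we may fix an outcome satisfying all of them. By (a), each $W_j$ is $5\theta$-sparse.

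\vspace{2mm}
(2) {\em The paths.} By (e) and Theorem~\ref{thA} there is an integer $r_0$ with $pd/2\leq r_0\leq(1+o(1))pd/2$ such that every $R_j$ decomposes into $r_0$ spanning linear forests. These form group $j$. Their total number $r=gr_0$ satisfies $(\frac12-\varepsilon)d\leq r\leq d$. Also $r_0\leq d/g\leq3\theta/(\varepsilon\lambda)$, so that
\begin{equation}\label{small}
5\theta/\lambda+Lr_0\leq\varepsilon^2\theta/(2L).
\end{equation}
In particular $r_0\leq\theta/L$.

Fix a vertex $v$. By (e), the sum of $2-d_P(v)$ over all the forests $P$ containing $v$ is $o(d)$. Now go through the forests one by one, and add to each a maximal set of reserved edges not used before, subject to its remaining a linear forest on the same vertex set. Then only $o(d)$ reserved edges at $v$ are used, and $v$ has degree less than two in only $o(d)$ forests. The latter fact will give (iii).

Let $U$ be the set of vertices of $B\in\B$ which have degree less than two in one given enlarged forest. By maximality, an unused reserved edge inside $U$ joins the two ends of one path. So $U$ contains only $o(d^2)$ reserved edges, and (d) yields $|U|=o(d)$.

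\vspace{2mm}
(3) {\em The junctions.} Go through the forests of group $j$ one by one. For each, choose a maximal collection of disjoint copies of $K_L$ whose edges lie in $\Gamma_j$ and have not been used before. The forest, these junctions, and the remaining vertices of $W_j$ (as trivial paths) form a frame. The frames are edge-disjoint, and (i) and (iii) hold.

Fix a frame of group $j$ and $B\in\B$, and let $U$ be the set of vertices of $B\cap W_j$ lying in none of its junctions. We claim that
\begin{equation}\label{left}
|U|<\sigma/(2L).
\end{equation}
Suppose not. A vertex $x\in W_j$ is incident to at most $Lr_0$ junction edges of group $j$, and by (b) at most $5\theta/\lambda$ vertices $u\in B\cap W_j$ have $I(u)\cap I(x)\neq\{j\}$. By (\ref{small}) these two numbers add up to at most $\varepsilon|U|$. Together with (d), this shows that all but at most $2\varepsilon|U|^2\leq|U|^2/(5L)$ pairs in $U$ are unused edges of $\Gamma_j$. By Tur\'an's theorem these edges contain a $K_L$, contrary to maximality. This proves (\ref{left}), and with the last paragraph of step (2) we obtain (ii).

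Finally let $B\in\B(x)$, so that $m\leq|B|\leq4m$. By (c) at least $\sigma-o(d)$ reserved edges join $x$ to $B\cap W_j$. Only $o(d)$ of them have been used, so (\ref{left}) gives the first part of (iv). Now let $x\in W_j$. By (a) and Lemma~\ref{cliques}{\it(ii)}, $x$ is adjacent in $G^2$ to at least $\theta-o(d)$ vertices of $B\cap W_j$. At most $5\varepsilon\theta$ of these edges are reserved. By (\ref{small}), at most $\varepsilon\theta$ others fail to be spare edges of $\Gamma_j$. By (\ref{left}), at most $\varepsilon\theta$ do not lead to a junction vertex. More than $\theta/2$ edges remain. \qed

\section{Arbitrary $k$-connected graphs}

We can now state and prove the main result.

\begin{result}\label{main}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $G$ be a $k$-connected graph, and let $d$ be a positive integer with
$$d\leq\min\{\delta(G)/\varepsilon,\ k^2/C\}.$$
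If $G^2$ has a $\{d,d+1\}$-factor, then $\ham(G^2)\geq(\frac12-\varepsilon)d$.
\end{result}

\pf We may assume that $\varepsilon\leq1/(10L)$, and we keep the notation of Section~2. Put
$$M=1500\lambda^2/\varepsilon^2,\qquad C_1=8L^3M^2.$$
It suffices to prove the theorem with $C_1$ in place of $C$ for all $d\geq d_0$, where $d_0$ depends only on $\varepsilon$. For then $C=C_1d_0^2$ works for all $d$: if $d<d_0$, we have $k^2\geq C_1d_0$ and $\delta(G)\geq k\geq d_0$, so by Lemma~\ref{factor} we may replace $d$ with $d_0$. We may also lower $k$ to $\lceil\sqrt{C_1d}\,\rceil$, so that $k=o(d)$.

Take $\Phi_1,\dots,\Phi_r$ from Lemma~\ref{frames}; we refer to the indices $1,\dots,r$ as {\em colors}. By Lemma~\ref{frames}{\it(iv)}, every frame has at least two junctions. We shall turn all frames into hamiltonian cycles at the same time.

\vspace{3mm}
(I) {\em Attachments and links.}

\vspace{1mm}
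The {\em resources} are the edges of $G^2$ and the pairs $(v,i)$, where $v$ is a vertex and $i$ is a color.

An {\em attachment} of color $i$ at a path vertex $z$ of $\Phi_i$ is a spare edge $zw$ such that $w$ is a junction vertex of $\Phi_i$. We call $w$ its {\em foot}. The attachment uses the resources $zw$ and $(w,i)$.

Let $e=xy\in E(G^2)$. Let $N_i(e)$ consist of $x$, $y$ and their neighbors on the paths of $\Phi_i$; thus $|N_i(e)|\leq6$. An {\em opening} of $e$ in color $i$ consists of a first and a second attachment of color $i$ at every path vertex of $\Phi_i$ in $N_i(e)$, all feet being different from each other and from $x$ and $y$. It uses the resources of these attachments and the pairs $(z,i)$ with $z\in N_i(e)$, at most $30$ in all. The {\em anchor} of $x$ is $x$ itself if $x$ is a junction vertex of $\Phi_i$, and is the foot of the first attachment at $x$ otherwise. The anchor of $y$ is defined in the same way.

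A {\em link} of color $i$ consists of
\begin{itemize}
\item an edge $e$ of $G^2$;
\item an opening of $e$ in color $i$ whose anchors lie in two different junctions of $\Phi_i$, which the link is said to {\em join};
\item if $e$ belongs to a frame $\Phi_{i'}$ with $i'\neq i$, also an opening of $e$ in color $i'$, sharing no edge with the first opening.
\end{itemize}
The second opening will allow color $i'$ to do without $e$. A link uses $e$ and the resources of its openings, at most $61$ in all. Note that a spare edge $xy$ between two junction vertices of $\Phi_i$ is a link by itself, using only $xy$, $(x,i)$ and $(y,i)$.

Give every end $z$ of $\Phi_i$ exactly $2-d_{\Phi_i}(z)$ {\em slots}. Let $\mathcal M$ be the direct sum of the following matroids. For each slot at an end $z$ of $\Phi_i$, take the matroid on the attachments of color $i$ at $z$ whose independent sets have at most one element. For each color $i$, take two copies of the cycle matroid of the multigraph whose vertices are the junctions of $\Phi_i$ and whose edges are the links of color $i$. Each element uses the resources specified above.

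\vspace{3mm}
(II) {\em A compatible base.}

\vspace{1mm}
Let $D$ be a set of resources. Let $F$ be the set of edges in $D$, and $T_i=\{v:(v,i)\in D\}$, so that $|D|=|F|+\sum_i|T_i|$. Call an attachment or a link {\em free} if it uses no resource in $D$. Let $b$ be the number of slots having no free attachment. Let $H_i$ be the multigraph formed by the junctions of $\Phi_i$ and the free links of color $i$, and let $c_i$ be its number of components. We shall prove that
\begin{equation}\label{goal}
b+2\sum_{i=1}^r(c_i-1)\leq\frac{494}{L}|D|\leq\frac{|D|}{61^2}.
\end{equation}

Let $i$ be a color and $j=j(i)$. Call a vertex $x$ {\em poor} in color $i$ if
\begin{itemize}
\item $x\in W_j$, and $\mu(x,T_i)\geq\theta/8$ or $x$ is incident to at least $\theta/8$ edges of $F\cap\Gamma_j$; or
\item $x\notin W_j$, and $\mu(x,T_i)\geq\sigma/8$ or $x$ is incident to at least $\sigma/8$ edges of $F$.
\end{itemize}
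Call a spare edge $xw$ {\em usable} for $x$ in color $i$ if $xw\notin F$ and $w$ is a junction vertex of $\Phi_i$ outside $T_i$. Apply Lemma~\ref{frames}{\it(iv)} to a member $B$ of $\B(x)$ with $|B\cap T_i|\leq\mu(x,T_i)$. It shows that a vertex $x$ which is not poor in color $i$ has at least $\sigma/4$ usable edges, and at least $\theta/4$ if $x\in W_j$.

\vspace{2mm}
(1) {\em The number of poor pairs $(x,i)$.} First consider the pairs with $x\in W_{j(i)}$. By Lemma~\ref{cliques}{\it(iii)} and Lemma~\ref{frames}{\it(i)}, at most $200|T_i|$ of them in color $i$ are poor because of $T_i$. At most $16|F\cap\Gamma_{j(i)}|/\theta$ of them in color $i$ are poor because of $F$. As the $\Gamma_j$ are disjoint and each group has at most $\theta/L$ colors, the latter numbers sum to at most $16|F|/L$. Hence
\begin{equation}\label{poorW}
\#\{(x,i):\ x\in W_{j(i)},\ x\mbox{ is poor in color $i$ or }x\in T_i\}\leq201|D|.
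\end{equation}

Next consider the pairs in which $x$ is an end of $\Phi_i$. By Lemma~\ref{cliques}{\it(iii)} and Lemma~\ref{frames}{\it(ii)}, at most $40|T_i|/L$ of them in color $i$ are poor because of $T_i$. Of those which are poor because of $F$, we have just seen that at most $16|F|/L$ have $x\in W_{j(i)}$. The others involve at most $16|F|/\sigma$ vertices $x$, so by Lemma~\ref{frames}{\it(iii)} there are at most $16|F|/L$ of them too. Thus at most $40|D|/L$ of these pairs are poor. An end which is not poor has a free attachment, and so
\begin{equation}\label{slots}
b\leq80|D|/L.
\end{equation}

Finally, $V(G)$ is $4m$-sparse, so at most $(160m|T_i|+16|F|)/\sigma$ vertices are poor in color $i$. Since $m,r\leq d$, there are at most $160d|D|/\sigma$ poor pairs in all. Let $S_i$ consist of the vertices which are poor in color $i$ or lie in $T_i$, together with their neighbors on the paths of $\Phi_i$. Let $F^*$ consist of $F$ and, for every $i$, the edges of $\Phi_i$ incident to $S_i$. Using $d/\sigma\leq3\lambda^2/\varepsilon^2$ we get
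\begin{equation}\label{SF}
\sum_i|S_i|\leq M|D|,\qquad|F^*|\leq LM|D|.
\end{equation}

\vspace{2mm}
(2) {\em Assigning vertices to components.} Fix a color $i$. For $x\notin S_i$, let $a(x)=x$ if $x$ is a junction vertex of $\Phi_i$; otherwise let $a(x)$ be the foot of some free attachment of color $i$ at $x$. Assign $x$ to the component of $H_i$ containing the junction of $a(x)$.

We claim that every edge $e=xy$ of $G^2-S_i$ whose ends are assigned to different components lies in $F^*$. Suppose $e\notin F^*$. No vertex of $N_i(e)$ is poor in color $i$ or lies in $T_i$. If $e$ belongs to $\Phi_{i'}$ with $i'\neq i$, then $x,y\notin S_{i'}$, and the same holds for $N_{i'}(e)$ in color $i'$. Take $xa(x)$ as the first attachment at $x$ if $x$ is a path vertex of $\Phi_i$, and likewise for $y$. Choose the other attachments of the one or two openings greedily among the usable edges. This is possible: at most $24$ attachments are needed, each has at least $\sigma/4\geq30$ candidates, and each earlier choice, as well as each of $x$ and $y$, excludes at most one candidate. We obtain a free link with anchors $a(x)$ and $a(y)$. It joins different components of $H_i$, which is absurd.

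Call a component of $H_i$ {\em large} if at least $k$ vertices are assigned to it, and {\em small} otherwise.

\vspace{2mm}
(3) {\em Large components.} Let $t=\lfloor k/(LM)\rfloor$, so that $k/(2LM)\leq t\leq k/4$. By the claim and Lemma~\ref{cuts}, $H_i$ has at most
$$1+\frac{4|F^*|}{kt}+\frac{4t|S_i|}{k}$$
large components. By (\ref{SF}) and $k^2\geq C_1d$, the sum of these numbers over all colors is at most
$$r+\frac{8L^2M^2d}{k^2}|D|+\frac4L|D|\leq r+\frac5L|D|.$$

\vspace{2mm}
(4) {\em Small components.} The junctions of any component of $H_i$ contain at least $L$ vertices, all in $W_{j(i)}$. By (\ref{poorW}), in all colors together there are at most $201|D|/L$ components in which each of these vertices is poor or lies in $T_i$.

Any other component has a junction vertex $x\notin T_i$ which is not poor. Each of the at least $\theta/4$ usable edges at $x$ is a free link, so the junctions of the component contain at least $\theta/4$ vertices. Those outside $S_i$ are assigned to it. If the component is small, then at least $\theta/4-k\geq\theta/5$ of them lie in $S_i$. By (\ref{SF}) there are at most $5M|D|/\theta\leq|D|/L$ such components in all colors together.

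\vspace{2mm}
Steps (3) and (4) give $\sum_i(c_i-1)\leq207|D|/L$. Together with (\ref{slots}) this proves (\ref{goal}).

For $D=\emptyset$, (\ref{goal}) says that every slot has an attachment and that the links of each color connect its junctions. Hence the left side of (\ref{goal}) is precisely the rank of $\mathcal M$ minus the rank of the set of free elements. By Corollary~\ref{select}, $\mathcal M$ has a compatible base. That is, we can choose one attachment for every slot and, for every color $i$, two spanning trees $\mathcal T_i$ and $\mathcal T'_i$ of links on the junctions of $\Phi_i$, so that no resource is used twice.

\vspace{3mm}
(III) {\em The hamiltonian cycles.}

\vspace{1mm}
Fix a color $i$. Let $E_i$ be the set of edges for which some chosen link, of whatever color, contains an opening in color $i$. The sets $N_i(e)$, $e\in E_i$, are pairwise disjoint. The feet of the chosen attachments of color $i$, including those in openings, are pairwise different and lie outside these sets.

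Take the paths of $\Phi_i$ and delete all their edges which are incident to an end of an edge in $E_i$. Then raise the degree of every path vertex $z$ to two by adding attachments. If $z\in N_i(e)$ for some $e\in E_i$, take them from the opening of $e$. Otherwise $z$ has lost no edge, and we take the attachments chosen for its slots. The resulting graph $\Psi$ has the following property.

\begin{itemize}
\item[$(*)$] $\Psi$ is a union of disjoint nontrivial paths. Their endvertices are junction vertices of $\Phi_i$, and their inner vertices are exactly the path vertices of $\Phi_i$.
\end{itemize}

Call the endvertices of these paths {\em terminals}. If $xy\in E_i$, then $x$ is either a junction vertex outside $\Psi$, or a path vertex whose two edges in $\Psi$ are its attachments; the same holds for $y$. Hence the following two operations preserve $(*)$.

First, for every link of $\mathcal T_i$, add its edge $xy$ to $\Psi$ and delete the second attachment at each of $x,y$ which is a path vertex. This produces a path of $\Psi$ between the two anchors. Now the paths of $\Psi$ connect all junctions.

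The number of junctions containing an odd number of terminals is even. So the tree $\mathcal T'_i$ has a subgraph whose vertices of odd degree are exactly these junctions. Second, for every link of this subgraph, add its edge $xy$ to $\Psi$ and delete the first attachment at each of $x,y$ which is a path vertex. Each of the two anchors thereby becomes a terminal or ceases to be one, and no other terminal is affected. The paths obtained from $\mathcal T_i$ remain intact.

Thus the multigraph whose vertices are the junctions and whose edges are the paths of $\Psi$ is connected and has even degrees. Take a closed eulerian trail in it. Within each junction $J$, the trail divides the terminals into pairs, and there is at least one pair. Let $U$ be the set of the other vertices of $J$. The edges of $J$ which lie in $E_i$ form a matching inside $U$, and we must avoid them. If $U$ is nonempty and $|U|\neq2$, then $J[U]$ has a hamiltonian path avoiding this matching; join one pair of terminals through it. If $|U|=2$, then there are at least two pairs, and we join two of them through one vertex of $U$ each. Join all remaining pairs by edges of $J$. Following the trail, we obtain a hamiltonian cycle $Z_i$ of $G^2$.

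Every edge of $Z_i$ is a chosen attachment of color $i$, or the edge of a chosen link of color $i$, or an edge of $\Phi_i$ outside $E_i$. The edges of the first two kinds are distinct resources, and the frames are edge-disjoint. Attachments lie in no frame, and if the edge of a chosen link lies in $\Phi_{i'}$, then it belongs to $E_{i'}$. Hence $Z_1,\dots,Z_r$ are edge-disjoint, and $r\geq(\frac12-\varepsilon)d$. \qed

By Lemma~\ref{factor} the required factor exists whenever $d\leq\delta(G)$. Taking $d=\delta$ and $d=k$, respectively, we get the following.

\begin{deduce}\label{mindeg}
For every $\varepsilon>0$ there is a constant $C$ such that the following hold for every $k$-connected graph $G$.

(i) If $\delta(G)\geq\delta$ and $k^2\geq C\delta$ for a positive integer $\delta$, then $\ham(G^2)\geq(\frac12-\varepsilon)\delta$.

(ii) If $k\geq C$, then $\ham(G^2)\geq(\frac12-\varepsilon)k$.
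\end{deduce}

\section{Final remarks}

For integers $2\leq k\leq\delta$, let $f(k,\delta)$ be the minimum of $\ham(G^2)$ over all $k$-connected graphs $G$ with $\delta(G)\geq\delta$. Two constructions show that our bounds are optimal.

\vspace{2mm}
For the first, take a set $A=\{a_1,\dots,a_\delta\}$ and more than $2\delta^2$ disjoint copies of $K_{\delta+1}$. In each copy number the vertices $0,1,\dots,\delta$, and join vertex $j$ to $a_j$ for $j\geq1$. After the deletion of fewer than $\delta$ vertices there is some $j\geq1$ for which $a_j$ and all its neighbors survive. It follows that the graph is $\delta$-connected. In its square, a vertex numbered $0$ has only $\delta$ neighbors outside $A$. So $\lfloor\delta/2\rfloor+1$ edge-disjoint hamiltonian cycles would contain an edge from each such vertex to $A$. But they have at most $2\delta^2$ edges incident to $A$. Thus $f(k,\delta)\leq\lfloor\delta/2\rfloor$.

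\vspace{2mm}
For the second, let a {\em unit} consist of vertices $q_1,\dots,q_k$ and $2k$ disjoint copies of $K_{\delta+1}$. In each copy give $k$ of the vertices the numbers $1,\dots,k$, and join vertex $j$ to $q_j$. Take more than $4k^2\delta$ disjoint units and a set $A$ of $\delta$ further vertices, and join every $q_j$ of every unit to all of $A$. The graph has minimum degree at least $\delta$, and it is $k$-connected by the same argument as before.

Suppose its square has $2k^2$ edge-disjoint hamiltonian cycles. They have at most $4k^2\delta$ edges incident to $A$, so some unit is joined to $A$ by none of their edges. Each cycle has at least two edges leaving each of the $2k$ complete graphs of this unit, and at most $2k$ of these edges go to the vertices $q_j$. Every other such edge joins two vertices of the unit which have the same number. So each cycle contains at least $k$ edges of this last kind. There are only $k\binom{2k}2<2k^3$ of them, a contradiction. Thus $f(k,\delta)<2k^2$, however large $\delta$ is.

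\begin{deduce}
There is an absolute constant $c>0$ such that, for all $2\leq k\leq\delta$,
$$c\min\{\delta,k^2\}\leq f(k,\delta)\leq\min\{\delta/2,\ 2k^2\}.$$
Moreover, $f(k,\delta)=(\frac12-o(1))\delta$ as $k^2/\delta\to\infty$. In particular, $f(k,k)=(\frac12-o(1))k$.
\end{deduce}

For the first lower bound, apply Theorem~\ref{main} and Lemma~\ref{factor} with $\varepsilon=\frac14$ and $d=\lfloor\min\{\delta,k^2/C\}\rfloor$, or Theorem~\ref{thF} if this number is zero. The remaining assertions follow from Corollary~\ref{mindeg} and the two constructions.

\vspace{2mm}
Theorem~\ref{main} can give much more than $\delta/2$ cycles for a particular graph. Let $d$ be the largest degree of a regular spanning subgraph of $G^2$; clearly $\ham(G^2)\leq d/2$. If $d\leq\min\{\delta(G)/\varepsilon,k^2/C\}$, then this bound is attained up to $\varepsilon d$. If moreover $G^2$ is itself regular, then all but a fraction $2\varepsilon$ of its edges can be partitioned into hamiltonian cycles.

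\vspace{2mm}
Our method does not remove the error term, and for small $k$ it gives nothing beyond Theorem~\ref{thF}. We leave open whether $f(k,k)=\lfloor k/2\rfloor$ for every $k\geq2$. This holds for $k=2$ and $k=3$ by Fleischner's Theorem. The next case asks whether the square of every $4$-connected graph has two edge-disjoint hamiltonian cycles.

\end{document}
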